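# Classical simulation of non-Gaussian bosonic circuits in time nearly linear in the extent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give classical algorithms for Gaussian circuits on $n$ bosonic modes whose input is a superposition $\sum_{j=1}^\chi c_j\psi_j$ of Gaussian states. Their runtime is polynomial in $n$, independent of energy and squeezing, and nearly linear in $\xi=\|c\|_1^2$. Up to polynomial factors in the circuit size, a typical marginal output density is estimated to relative error $\varepsilon$ in time $O(\xi\varepsilon^{-2}\log \xi)$. An exact sample takes expected time $O(\chi+\xi\log\xi)$, and a sample with total variation error $\delta$ takes $O(\xi/\delta+\xi\log\xi)$. Earlier algorithms for general superpositions are quadratic in the size of the decomposition or exponential in $n$. Our main tool is a rejection sampler that doubles the number of terms it examines for as long as a proposal survives. For algorithms that access the decomposition by drawing terms, we prove lower bounds that match up to a logarithm.

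## 1 Introduction

The cost of a classical simulation should be governed by the resource that makes the quantum system hard to simulate. For bosons this resource is non-Gaussianity. Gaussian states, unitaries and measurements can be simulated in polynomial time, however many modes or photons are involved.

Bosonic error correction adds non-Gaussian inputs such as Gottesman–Kitaev–Preskill (GKP) states [17] and cat states. These are naturally written as superpositions
$$
\Psi=\sum_{j=1}^\chi c_j\psi_j \tag{1}
$$
of normalized pure Gaussian states. The size of such a decomposition is measured by $\chi$ or by $\xi=\|c\|_1^2$. Optimizing over decompositions gives the Gaussian rank and the Gaussian extent [1, 2].

Both quantities typically grow exponentially with the number of non-Gaussian inputs. Passing from a quadratic to a linear dependence on them therefore doubles the number of inputs that can be treated. We ask whether this can be done without paying for the energy, and without paying exponentially for the number of modes.

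### 1.1 Prior work

Dias and König [1] and, independently, Hahn et al. [2] compute output densities exactly from $O(\chi^2)$ overlaps. For stabilizer and fermionic Gaussian states, the quadratic cost can be avoided by estimating norms from overlaps with random states [3, 4]. Both [1] and [2] carry this idea over to bosons using random coherent states.

Theorem 1.2 of [1] states a runtime $O(s\chi n^3Ne^{2z_{\mathsf{tot}}}/(\varepsilon^3p_f))$ for estimating the density of a typical outcome. Here $s$ is the number of gates, $N$ the mean photon number, $z_{\mathsf{tot}}$ the total squeezing, $\varepsilon$ the relative error and $p_f$ the failure probability. The underlying norm estimate is proved there for one mode. It does not extend to many modes: we show in Appendix A that it needs $\Omega(2^n)$ samples even for the vacuum. The multimode analysis in [2] reflects this. It uses of order $(N'/2\pi)^n\varepsilon^{-2}$ samples, where $N'$ must be large compared with the mean photon number.

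For sampling, one can propose an outcome from a mixture of the terms and correct it by rejection. This is Tang's method for linear combinations of vectors [7], developed for coherent superpositions in [8]. It needs $\chi\|c\|_2^2$ proposals, or $\xi$ proposals with the weights used in [9]. Each acceptance test sums $\chi$ amplitudes.

Sparsification [5] reduces the number of terms to $O(\xi/\delta^2)$ at error $\delta$. Averaging over the sparsification improves this to $O(\xi/\delta)$ outside a high-precision regime [6]. Combined with rejection, either version is still quadratic in $\xi$.

Faster samplers are known for inputs with additional structure. Gate-by-gate sampling [10] and its refinement [11] are linear in the rank, given a qubit preparation circuit whose intermediate states have low rank. Heo et al. [12] give a recursive exact sampler for fermionic circuits with a specific magic input. These methods do not apply to an arbitrary decomposition (1), and they do not estimate marginals.

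### 1.2 The simulation problem

We use the circuit model of [1]. A unit vector $\Psi$ of the form (1) undergoes $U=U^{(s)}\cdots U^{(1)}$, where each gate is a displacement, phase shifter, beamsplitter or single-mode squeezer. The first $k\le n$ modes are then measured by heterodyne detection. The outcome $\alpha\in\mathbb C^k$ has density
$$
p(\alpha)=\pi^{-k}\big\|(\langle\alpha|\otimes I)U\Psi\big\|^2 .
$$
We write $p_j(\alpha)$ for the same expression with $\psi_j$ in place of $\Psi$. We distinguish two ways of specifying the input.

- **List access.** All $\chi$ coefficients and Gaussian states are given, as in [1].
- **Draw access.** The number $\|c\|_1$ is given. A *draw* returns a description of $e^{i\arg c_J}\psi_J$, where $J=j$ with probability $|c_j|/\|c\|_1$, independently of other draws.

Draw access is natural for tensor products, where one draws from each factor and never writes down the exponentially long list.

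As in [1], we count operations on real numbers. Elementary functions and uniform or normal random numbers have unit cost. We abbreviate
$$
\tau=(s+n)n^2 ,
$$
which bounds the cost of propagating one Gaussian term through the circuit.

### 1.3 Our contribution

The cost of estimating $p(\alpha)$ is governed by
$$
\kappa(\alpha)=\frac{\big(\sum_j|c_j|\sqrt{p_j(\alpha)}\big)^2}{p(\alpha)}\ \ge 1 .
$$
This is the squared $\ell_1$-norm of the coefficients of the normalized post-measurement state. Its average over outcomes is at most $\xi$ (Lemma 4.1).

**Theorem 1.1 (Approximate strong simulation).** Let $\varepsilon,\delta,p_f\in(0,1/2)$. There are classical algorithms whose output lies in $[(1-\varepsilon)p(\alpha),(1+\varepsilon)p(\alpha)]$ with probability at least $1-p_f$, at the following costs.

(i) With list access, for every $\alpha$ with $p(\alpha)>0$, the expected runtime is
$$
O\!\left(\chi\tau+\frac{n^2\,\kappa(\alpha)\log(2\kappa(\alpha))}{\varepsilon^2}\log\frac1{p_f}\right).
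$$
No bound on $\kappa(\alpha)$ has to be supplied.

(ii) There is a set $\mathcal T_\delta$ of outcomes, of probability at least $1-\delta$, on which $\kappa(\alpha)\le\xi/\delta$. With draw access, for every $\alpha\in\mathcal T_\delta$, it suffices to make
$$
Q=O\!\left(\frac{\xi}{\delta\varepsilon^2}\log\frac1{p_f}\right)
$$
draws. The runtime is $O\big(Q(\tau+n^2\log(2\xi/\delta))\big)$, whatever the value of $\chi$.

The same method produces samples directly, without discretizing the outcome space.

**Theorem 1.2 (Weak simulation).**

(i) With list access and $O(\chi\tau)$ preprocessing, an exact sample from $p$ can be generated in expected time $O\big(n^2(\chi+\xi\log2\xi)\big)$.

(ii) Let $\delta\in(0,1/2)$. With draw access, one can sample from a distribution within total variation distance $\delta$ of $p$ using an expected number
$$
O(\xi/\delta+\xi\log2\xi)
$$
of draws, and time $O(\tau)$ per draw. This also holds for the normalization of any nonzero vector (1), given only a number $\xi\ge\|c\|_1^2/\|\Psi\|^2$.

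Both parts extend to circuits with feed-forward (Section 4.3). The table compares the number of operations on individual Gaussian terms, each of polynomial cost.

| Task | Earlier | Here |
|---|---|---|
| Marginal density | $\chi^2$ [1, 2], or $\chi(N'/2\pi)^n\varepsilon^{-2}$ [2] | $\chi+\kappa\varepsilon^{-2}\log2\kappa$ |
| Exact sample | $\chi^2\lVert c\rVert_2^2$ [8], or $\chi\xi$ [9] | $\chi+\xi\log2\xi$ |
| Sample with error $\delta$ | at least $\xi^2$ (sparsification and rejection) | $\xi/\delta+\xi\log 2\xi$ |

With draw access, these bounds are essentially optimal.

**Theorem 1.3 (Lower bounds).** There is a constant $\delta_0>0$ such that the following holds for $\xi\ge16$, $\delta\le\delta_0$ and $\varepsilon\le1/4$, even for one mode.

(i) Suppose that for every unit vector (1) with $\|c\|_1^2=\xi$ there is a set of outcomes, of probability at least $1-\delta$, on which an algorithm estimates $p(\alpha)$ to relative error $\varepsilon$ with probability at least $2/3$, using at most $Q$ draws in expectation. Then $Q=\Omega(\xi/(\delta\varepsilon^2))$.

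(ii) An algorithm that samples with total variation error $\delta$ from every nonzero vector (1) with $\|c\|_1^2\le\xi\|\Psi\|^2$ needs $\Omega(\xi/\delta)$ draws in expectation on some input.

Thus for constant $p_f$ the number of draws in Theorem 1.1(ii) is optimal. The number in Theorem 1.2(ii) is optimal whenever $\delta\le1/\log\xi$.

Our bounds depend on the coefficients. Since $\xi\le\chi\|c\|_2^2$, they are nearly linear in $\chi$ whenever $\|c\|_2=O(1)$. If the terms cancel so strongly that $\xi>\chi^2$, the exact algorithm of [1] may be preferable. We do not settle whether a runtime linear in $\chi$ and polynomial in $n$ is possible for arbitrary coefficients.

### 1.4 Application to bosonic error correction

Suppose all coefficients $c_j$ and all overlaps $\langle\psi_j,\psi_l\rangle$ are nonnegative. Then $\|c\|_2^2\le\|\Psi\|^2=1$, and so $\xi\le\chi$. This property is preserved by tensor products. It holds for the examples that motivate [1]: finite GKP combs, which are positive combinations of translated Gaussians, and cat states $|\beta\rangle+|-\beta\rangle$. For these inputs, Theorem 1.1(i) gives the runtime
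$$
O\!\left(\chi\tau+\frac{n^2\chi\log(2\chi/\delta)}{\delta\varepsilon^2}\log\frac1{p_f}\right)\qquad\text{for }\alpha\in\mathcal T_\delta .
$$
Compared with the bound stated in [1], the factor $Ne^{2z_{\mathsf{tot}}}$ is gone, $\varepsilon^{-3}$ becomes $\varepsilon^{-2}$, and $1/p_f$ becomes $\log(1/p_f)$, at the price of one logarithm.

For a concrete case, take $n$ cat states. Then $\chi=2^n$ and $\xi=\big(2/(1+e^{-2|\beta|^2})\big)^n$. Typical marginal densities can be estimated in time $\xi\cdot\mathrm{poly}(n,s,1/\varepsilon,1/\delta)$, where the exact algorithm needs $4^n$ overlaps.

### 1.5 Technical building blocks

Ordinary rejection sampling makes about $\xi$ proposals and tests each against the whole superposition. We test a proposal first against two random terms, then four, then eight, and stop at the first rejection. A proposal reaches the test with $m$ terms with probability about $1/m+1/\xi$. Every level up to $m\approx\xi$ therefore has constant expected cost. A symmetry between the old and the new terms gives the law of the surviving proposals exactly, so no concentration bound on individual amplitudes is needed.

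The test at each level is the two-term case of Tang's rule [7]. Screening proposals cheaply is familiar from delayed acceptance [13], and doubling the sample size from multilevel Monte Carlo [14] and Bernoulli factories [15]. The recursion in [12] also visits its cheap levels more often than its expensive ones. To our knowledge, the sampler of Section 3 and the resulting bounds are new.

## 2 Background

### 2.1 Gaussian states and amplitudes

For an $n$-mode vector $\psi$, define the amplitude
$$
\psi(\beta)=\pi^{-n/2}\langle\beta,\psi\rangle=\pi^{-n/2}e^{-|\beta|^2/2}F_\psi(\bar\beta),\qquad\beta\in\mathbb C^n ,
$$
where $F_\psi$ is the Bargmann function. By the completeness of coherent states, $\psi\mapsto\psi(\cdot)$ is a linear isometry into $L^2(\mathbb C^n)$. A pure Gaussian state has
$$
F_\psi(z)=r\exp\big(\tfrac12z^TAz+b^Tz\big),\qquad A=A^T,\quad\|A\|<1,\quad r\ne0 .
$$
We use $(A,b,r)$ as its description; see [16]. The description used in [1] converts to this one in time $O(n^3)$: the first two moments determine $(A,b)$, and one known amplitude determines $r$.

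### 2.2 Gaussian operations

The following facts are standard. We include the update rules to make the phases explicit.

**Lemma 2.1.** Let $\psi$ be Gaussian, let $0\le k\le n$ and $\alpha\in\mathbb C^k$, and let $\varphi=(U\psi)(\alpha,\cdot)\in L^2(\mathbb C^{n-k})$. After $O(\tau)$ operations, the norm $\|\varphi\|>0$ is known. After that, $\varphi$ can be evaluated at a point, and the density $|\varphi|^2/\|\varphi\|^2$ can be sampled, in time $O(n^2)$.

*Proof.* A phase shifter or beamsplitter maps $F(z)$ to $F(Vz)$, where the unitary $V$ acts on at most two coordinates. A displacement maps $F(z)$ to $e^{-|\gamma|^2/2+\gamma^Tz}F(z-\bar\gamma)$.

With $t=\tanh\zeta$, a squeezer on mode $i$ factors as
$$
e^{\frac\zeta2(a_i^2-a_i^{\dagger2})}=e^{-\frac t2a_i^{\dagger2}}\,(\cosh\zeta)^{-a_i^\dagger a_i-1/2}\,e^{\frac t2a_i^2}.
$$
The left factor multiplies $F$ by $e^{-tz_i^2/2}$. The middle factor rescales $z_i$ and $r$. The right factor multiplies $F$ by
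$$
(1-tA_{ii})^{-1/2}\exp\!\left(\frac{t\,(Az+b)_i^2}{2(1-tA_{ii})}\right),
$$
with the principal square root, since $|tA_{ii}|<1$. Each gate therefore costs $O(n^2)$.

After substituting $\alpha$, the function $\varphi$ is the exponential of a quadratic polynomial, and $|\varphi|^2$ is a positive multiple of a normal density on $\mathbb R^{2(n-k)}$. One Cholesky factorization, at cost $O(n^3)$, gives its integral and a sampler. For $k=n$, the domain is a single point. ∎

## 3 Rejection sampling by doubling

This section does not use Gaussianity. Let $(X,\mu)$ be a $\sigma$-finite measure space. Let $\phi$ be a random function that takes finitely many values, each a unit vector in $L^2(X,\mu)$. Put
$$
u=\mathbb E\,\phi,\qquad \nu=\|u\|^2,\qquad \kappa=1/\nu,\qquad q(x)=\mathbb E|\phi(x)|^2 .
$$
We assume $\nu>0$. Then $\kappa\ge1$, and $q$ is a probability density.

A *step* consists of drawing an independent copy of $\phi$, possibly sampling a point from $|\phi|^2$, and evaluating $\phi$ at one point. These operations are available for all computationally tractable states in the sense of [18]. The results of this section therefore also apply to stabilizer and fermionic Gaussian decompositions.

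### 3.1 A single trial

Define
$$
a(y,y')=\frac{|y+y'|^2}{2(|y|^2+|y'|^2)}\in[0,1],\qquad a(0,0)=0 .
$$

> **Algorithm $\mathsf{trial}$**
>
> **Input:** a power of two $K\ge2$. **Output:** a point of $X$, or "fail".
>
> 1. Draw $\phi$, sample $x$ from $|\phi|^2$, and set $y\leftarrow\phi(x)$.
> 2. For $m=1,2,4,\dots,K/2$:
>    - Draw fresh copies $\phi_1,\dots,\phi_m$ and set $y'\leftarrow\sum_{i=1}^m\phi_i(x)$.
>    - With probability $1-a(y,y')$, return "fail".
>    - Otherwise set $y\leftarrow y+y'$.
> 3. Return $x$.

**Lemma 3.1.** The algorithm $\mathsf{trial}(K)$ returns a point of a measurable set $B$ with probability $\int_Bf_K\,d\mu$, where
$$
f_K=\Big(1-\frac1K\Big)|u|^2+\frac qK . \tag{2}
$$
In particular, it succeeds with probability
$$
w_K=\nu+\frac{1-\nu}K . \tag{3}
$$
Its expected number of steps is at most $1+\log_2K+K\nu$.

*Proof.* For $m=1,2,4,\dots,K$, let $E_m$ be the event that the algorithm reaches a point at which $y$ is a sum of $m$ terms. Let $y_m$ be that sum. Let $Z_m$ denote a sum of $m$ independent copies of $\phi$. We claim that for every measurable $h\ge0$,
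$$
\mathbb E\big[1_{E_m}\,h(x,y_m)\big]=\frac1{m^2}\int\mathbb E\big[\,|Z_m(x)|^2\,h(x,Z_m(x))\big]\,d\mu(x). \tag{4}
$$
For $m=1$ this is the definition of line 1.

Assume (4) for $m$. Let $Z=Z_m(x)$, and let $Z'$ be an independent copy. Apply (4) to the function $(x,y)\mapsto\mathbb E[a(y,Z')h(x,y+Z')]$. This gives
$$
\mathbb E\big[1_{E_{2m}}h(x,y_{2m})\big]=\frac1{m^2}\int\mathbb E\big[\,|Z|^2a(Z,Z')\,h(x,Z+Z')\big]\,d\mu(x).
$$
For fixed $x$, the pair $(Z,Z')$ is exchangeable, and $a(Z,Z')h(x,Z+Z')$ is symmetric in $Z$ and $Z'$. We may therefore replace $|Z|^2$ by $(|Z|^2+|Z'|^2)/2$. Since
$$
\tfrac12\big(|Z|^2+|Z'|^2\big)\,a(Z,Z')=\tfrac14|Z+Z'|^2 ,
$$
and $Z+Z'$ has the law of $Z_{2m}(x)$, we obtain (4) for $2m$.

By independence,
$$
\mathbb E|Z_m(x)|^2=m\,q(x)+m(m-1)|u(x)|^2 .
$$
Taking $h(x,y)=1_B(x)$ in (4) gives (2) and (3). It also gives $\Pr[E_m]=\nu+(1-\nu)/m$ for each $m$.

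Round $m$ is executed on the event $E_m$ and takes $m$ steps. The expected number of steps is thus
$$
1+\sum_{m=1,2,4,\dots,K/2}(m\nu+1-\nu)\le1+K\nu+\log_2K . \qquad ∎
$$

Suppose we repeat $\mathsf{trial}(K)$ until it succeeds. By Wald's identity and $w_K\ge\nu$, the expected number of steps is at most
$$
\frac{1+\log_2K+K\nu}{w_K}\le(1+\log_2K)\,\kappa+K . \tag{5}
$$

### 3.2 A fast norm estimation algorithm

Equation (3) can be solved for $\nu$. This inversion is stable once $K\ge\kappa$. The algorithm below first searches for such a $K$ and then estimates $w_K$. Let $K_\ell$ be the least power of two with $K_\ell\ge8\ell2^\ell$.

> **Algorithm $\mathsf{estimatenorm}$**
>
> **Input:** $\varepsilon\in(0,1)$. **Output:** an estimate $\hat\nu$.
>
> 1. For $\ell=1,2,\dots$, run $\mathsf{trial}(K_\ell)$ a total of $2^\ell$ times. Stop at the first $\ell$ with at least two successes, and set $K\leftarrow K_\ell$.
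> 2. Set $R\leftarrow\lceil256/\varepsilon^2\rceil$. Run fresh copies of $\mathsf{trial}(K)$ until $R$ have succeeded. Let $T$ be the number of runs.
> 3. Return $\hat\nu=(R/T-1/K)/(1-1/K)$.

**Theorem 3.2.** With probability at least $7/8$, the output satisfies $|\hat\nu-\nu|\le\varepsilon\nu$. The expected number of steps is $O(\varepsilon^{-2}\kappa\log2\kappa)$.

*Proof.* We first bound the probability that line 1 stops too early. If $K_\ell<\kappa$, then $w_{K_\ell}\le2/K_\ell$. Stage $\ell$ then has two or more successes with probability at most
$$
\tfrac12\big(2^\ell w_{K_\ell}\big)^2\le\frac1{32\ell^2}.
$$
Summing over $\ell$ gives $\Pr[K<\kappa]\le\pi^2/192<1/16$.

Now condition on a value $K\ge\kappa$, and write $w=w_K\le2\nu$. The variable $T$ is a sum of $R$ independent geometric variables. Hence $Tw/R$ has mean $1$ and variance at most $1/R$. By Chebyshev's inequality, $|Tw/R-1|\le\varepsilon/4$ except with probability $1/16$. On this event $|R/T-w|\le\varepsilon w/3$. Using (3) and $K\ge16$,
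$$
|\hat\nu-\nu|=\frac{|R/T-w|}{1-1/K}\le\frac{16}{15}\cdot\frac{2\varepsilon\nu}3\le\varepsilon\nu .
$$

It remains to bound the cost. Put $\ell_0=\lceil\log_2\kappa\rceil+1$, so that $2\kappa\le2^{\ell_0}<4\kappa$. If stage $\ell$ does not stop, one of the two halves of its trials has no success. This has probability at most $2\exp(-2^{\ell-1}\nu)$. Consequently, for $i\ge0$,
$$
\Pr[\text{stage }\ell_0+i+1\text{ is reached}]\le2\exp(-2^i). \tag{6}
$$

By Lemma 3.1 and $K_\ell<16\ell2^\ell$, stage $\ell$ takes $O\big(\ell2^\ell(1+2^\ell\nu)\big)$ steps in expectation, given that it is reached. The stages $\ell\le\ell_0$ together cost $O(\kappa\ell_0)$. Stage $\ell_0+i+1$ costs $O(\kappa\ell_0(i+1)4^i)$, and these costs are summable against (6). So line 1 takes $O(\kappa\ell_0)$ steps in expectation.

The same tail bound gives $\mathbb E K=O(\kappa\ell_0)$ and $\mathbb E\log_2K=O(\ell_0)$. By (5), line 2 takes $O(R\kappa\ell_0)$ steps in expectation. ∎

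## 4 Simulating measurements on superpositions

### 4.1 Typical outcomes

Define
$$
v(\alpha)=\|c\|_1\sum_j|c_j|\,p_j(\alpha),\qquad\mathcal T_\delta=\{\alpha: v(\alpha)\le\xi\,p(\alpha)/\delta\}.
$$
Since $v>0$ everywhere, $p>0$ on $\mathcal T_\delta$.

**Lemma 4.1.** The mean of $\kappa(\alpha)$ under $p$ is at most $\xi$. The set $\mathcal T_\delta$ has probability at least $1-\delta$, and $\kappa(\alpha)\le\xi/\delta$ on it.

*Proof.* The Cauchy–Schwarz inequality gives $\kappa(\alpha)p(\alpha)\le v(\alpha)$. Each $p_j$ is a probability density, so $\int v=\xi$. This proves the first and the last claim. Outside $\mathcal T_\delta$ we have $p<\delta v/\xi$, and the right-hand side integrates to $\delta$. ∎

### 4.2 Estimating output densities

Fix $\alpha$, and put
$$
\varphi_j=(U\psi_j)(\alpha,\cdot),\qquad\Phi=\sum_jc_j\varphi_j .
$$
These are elements of $L^2(\mathbb C^{n-k})$, with $\|\varphi_j\|^2=p_j(\alpha)$ and $\|\Phi\|^2=p(\alpha)$.

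*Proof of Theorem 1.1(i).* Prepare all $\varphi_j$ as in Lemma 2.1, in time $O(\chi\tau)$. Let $C=\sum_j|c_j|\,\|\varphi_j\|$, and define
$$
\phi=e^{i\arg c_j}\frac{\varphi_j}{\|\varphi_j\|}\quad\text{with probability}\quad\frac{|c_j|\,\|\varphi_j\|}C .
$$
An alias table [19], built in time $O(\chi)$, gives a random index in constant time. A step therefore costs $O(n^2)$.

We have $u=\Phi/C$, so $\nu=p(\alpha)/C^2$ and $\kappa=\kappa(\alpha)$. By Theorem 3.2, $C^2\hat\nu$ has relative error at most $\varepsilon$ with probability at least $7/8$. Return the median of $O(\log(1/p_f))$ independent estimates. Hoeffding's inequality bounds the failure probability by $p_f$. ∎

*Proof of Theorem 1.1(ii).* We first sparsify, as in [5]. Make $M=\lceil1024\,\xi/(\delta\varepsilon^2)\rceil$ draws $J_1,\dots,J_M$, and set
$$
\Omega=\frac{\|c\|_1}M\sum_{i=1}^Me^{i\arg c_{J_i}}\varphi_{J_i},\qquad C_\Omega=\frac{\|c\|_1}M\sum_{i=1}^M\|\varphi_{J_i}\| .
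$$
We have $\mathbb E\,\Omega=\Phi$ and $\xi\,\mathbb E\|\varphi_J\|^2=v(\alpha)$. For $\alpha\in\mathcal T_\delta$, independence and the Cauchy–Schwarz inequality give
$$
\mathbb E\|\Omega-\Phi\|^2\le\frac{v(\alpha)}M\le\frac{\varepsilon^2p(\alpha)}{1024},\qquad\mathbb E\,C_\Omega^2\le v(\alpha).
$$
By Markov's inequality, except with probability $1/8$, both
$$
\|\Omega-\Phi\|\le\tfrac\varepsilon8\|\Phi\|\qquad\text{and}\qquad C_\Omega^2\le16\,v(\alpha)
$$
hold. In that case $C_\Omega^2/\|\Omega\|^2\le19\,\xi/\delta$.

Now treat $\Omega$ as a list of $M$ terms, and run one estimate from part (i) with accuracy $\varepsilon/2$. Abort and output $0$ if the number of steps exceeds $16$ times the bound of Theorem 3.2 for $\kappa=19\xi/\delta$.

The total probability of a bad sparsification, a bad estimate or an abort is at most $1/8+1/8+1/16=5/16$. Otherwise the estimate lies between $(1-\varepsilon/8)^2(1-\varepsilon/2)p(\alpha)$ and $(1+\varepsilon/8)^2(1+\varepsilon/2)p(\alpha)$. For $\varepsilon\le1/2$, this is within relative error $\varepsilon$.

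One round takes time $O\big(M\tau+Mn^2\log(2\xi/\delta)\big)$. The median of $O(\log(1/p_f))$ independent rounds gives the claim. ∎

### 4.3 Sampling outcomes

It suffices to sample a heterodyne measurement of all $n$ modes and keep the first $k$ coordinates. Take $X=\mathbb C^n$ and
$$
\phi=e^{i\arg c_J}(U\psi_J)(\cdot),\qquad\Pr[J=j]=|c_j|/\|c\|_1 .
$$
Then $u=(U\Psi)(\cdot)/\|c\|_1$. The target density is $|u|^2/\nu$, and $\kappa=\|c\|_1^2/\|\Psi\|^2\le\xi$.

*Proof of Theorem 1.2(ii).* Let $K$ be the least power of two with $K\ge\xi/\delta$. Repeat $\mathsf{trial}(K)$ until it succeeds. By (2), the output density $f_K/w_K$ is a mixture of $|u|^2/\nu$ and $q$. The weight of $q$ is
$$
\frac1{Kw_K}\le\frac\kappa K\le\delta ,
$$
and this bounds the total variation distance. By (5), the expected number of steps is at most
$$
(1+\log_2K)\,\xi+K=O(\xi/\delta+\xi\log2\xi).
$$
Each step uses one draw and, by Lemma 2.1, time $O(\tau)$. ∎

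*Proof of Theorem 1.2(i).* Prepare all terms in time $O(\chi\tau)$, so that a step costs $O(n^2)$. Here $\nu=1/\xi$. Let $K$ be the least power of two with $K\ge2\xi$, and run $\mathsf{trial}(K)$.

If the trial returns $x$, compute $u(x)$ and $q(x)$ from the full list, in time $O(\chi n^2)$. Accept $x$ with probability
$$
\frac{(1-1/K)\,|u(x)|^2}{f_K(x)}\le1 .
$$
If the trial fails or $x$ is rejected, start again.

By Lemma 3.1, one attempt accepts a point with sub-probability density $(1-1/K)|u|^2$. The output therefore has exactly the density $|u|^2/\nu$, and the expected number of attempts is at most $2\xi$.

The full list is read only after a successful trial, which has probability $w_K\le2/\xi$. An attempt thus has expected cost $O\big(n^2(\log2\xi+\chi/\xi)\big)$. Wald's identity gives the claim. ∎

**Feed-forward.** Suppose modes are measured during the circuit, and later gates depend on earlier outcomes. Measure all remaining modes at the end, and let $x\in\mathbb C^n$ be the complete record.

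The map from an input vector to its amplitude at $x$ is linear. It is also an isometry, as one sees by integrating out the outcomes from last to first. For a Gaussian input, we sample $x$ by running the circuit, since each outcome is normally distributed given the earlier ones. We evaluate the amplitude at a given $x$ by applying the updates of Lemma 2.1 along that record.

Both proofs above therefore apply. A step, or one amplitude in the final acceptance test, now costs $O(sn^2+n^4)$ plus the time of the classical feed-forward.

## 5 Lower bounds

Both bounds concern draw access to a given decomposition. They do not exclude algorithms that exploit further structure of the input. The two proofs work with $\delta_0=2\cdot10^{-5}$.

### 5.1 Estimating densities

*Proof of Theorem 1.3(i).* Take one mode and no gates. For real $\beta$ and $t\in[0,1]$, put $t'=\sqrt{1-t^2}$ and
$$
\Psi_t=t|0\rangle+it'|\beta\rangle .
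$$
This is a unit vector because $\langle0,\beta\rangle$ is real. Decompose it into the four terms $\pm|0\rangle$ and $\pm i|\beta\rangle$, with coefficients $\sqrt\xi/4\pm t/2$ and $\sqrt\xi/4\pm t'/2$. Then $\|c\|_1^2=\xi$. Since $\xi\ge16$, each term is drawn with probability at least $1/8$.

Let $t_0=2\sqrt\delta$ and $t_1=(1+2\varepsilon)t_0$. Both are at most $1/\sqrt2$, so $|t_1'-t_0'|\le t_1-t_0=4\varepsilon\sqrt\delta$. Each of the four draw probabilities changes by at most $2\varepsilon\sqrt{\delta/\xi}$ between the two inputs. Bounding relative entropy by the $\chi^2$-divergence, one draw has relative entropy at most $128\,\varepsilon^2\delta/\xi$.

Let $p^{(0)}$ and $p^{(1)}$ be the two output densities, and let $D=\{|\alpha|\le2\}$. As $\beta\to\infty$, the density $p^{(i)}$ converges to $t_i^2e^{-|\alpha|^2}/\pi$ uniformly on $D$. We have
$$
4\delta(1-e^{-4})>3\delta,\qquad(1+2\varepsilon)^2>\frac{1+\varepsilon}{1-\varepsilon}.
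$$
So for large $\beta$, the disc $D$ has $p^{(0)}$-mass above $3\delta$, and $(1-\varepsilon)p^{(1)}>(1+\varepsilon)p^{(0)}$ throughout $D$.

Since $p^{(1)}\ge p^{(0)}$ on $D$, each of the algorithm's two exceptional sets meets $D$ in $p^{(0)}$-mass at most $\delta$. Some $\alpha\in D$ therefore lies in neither. At this $\alpha$, the algorithm distinguishes the two inputs with success probability at least $2/3$.

By Wald's identity, the relative entropy between the two transcripts is at most $128\,Q\varepsilon^2\delta/\xi$. By data processing, it is at least $\frac13\ln2$. Hence $Q=\Omega(\xi/(\delta\varepsilon^2))$. ∎

### 5.2 Sampling

The hard instance is a wide Gaussian in which narrow Gaussians dig holes at unknown places. A sampler cannot avoid a hole without having drawn the term that creates it.

*Proof of Theorem 1.3(ii).* Put
$$
\gamma=4\cdot10^{-4},\qquad m=\lfloor\gamma\xi/\delta\rfloor,\qquad L=\lfloor\gamma m/(5\delta)\rfloor,\qquad W=100L .
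$$
Since $\delta\le\gamma/20$, we have $L\ge\gamma m/(10\delta)\ge2m$. For an $m$-element subset $H$ of $Y=\{10,20,\dots,10L\}$, define the position wavefunction
$$
\Psi_H(x)=(\pi W^2)^{-1/4}\Big[e^{-x^2/(2W^2)}-\sum_{y\in H}e^{-(x-y)^2/2}\Big]. \tag{7}
$$
This is a superposition of normalized Gaussians. One coefficient equals $1$, and $m$ coefficients equal $-W^{-1/2}$. The value $\|c\|_1=1+m/\sqrt W$ does not depend on $H$.

*The promise holds.* The narrow terms together have squared norm
$$
W^{-1}\sum_{y,y'\in H}e^{-(y-y')^2/4}\le0.011 .
$$
Hence $\|\Psi_H\|^2\in[0.79,1.24]$, and
$$
\frac{\|c\|_1^2}{\|\Psi_H\|^2}\le4+\frac{4m^2}W\le4+0.4\,\xi\le\xi .
$$

*The output distribution.* For $y\in Y$, consider the window $I_y=[y-0.1,y+0.1]$. On $I_y$, the bracket in (7) has modulus at most $0.01$ if $y\in H$, and at least $0.99$ otherwise. A position measurement therefore lands in $I_y$ with probability
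$$
\text{less than }\frac\gamma{100L}\ \text{ if }y\in H,\qquad\text{more than }\frac{2\gamma}L\ \text{ if }y\notin H. \tag{8}
$$
To realize this in our circuit model, stretch the position by a factor $\lambda$ with one squeezer and measure by heterodyne detection. Then $\sqrt2\,\mathrm{Re}\,\alpha/\lambda$ is distributed as the position plus independent normal noise of variance $1/(2\lambda^2)$. There are finitely many sets $H$, so (8) holds for all of them once $\lambda$ is large.

By (8) and $m\le L/2$, the windows have total probability at least $\gamma$. The windows with $y\in H$ have total probability at most $\gamma m/(100L)$.

*The sampler.* Suppose a sampler has error at most $\delta$ and makes at most $\gamma m/8$ draws in expectation, for every $H$. Choose $H$ uniformly at random.

The output lies in some window with probability at least $\gamma-\delta\ge3\gamma/4$. By Markov's inequality, more than $m/2$ draws are made with probability at most $\gamma/4$. So with probability at least $\gamma/2$, the output lies in some window $I_y$ and at most $m/2$ elements of $H$ have been drawn.

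All sets $H$ that contain the drawn elements give the transcript the same likelihood. Conditionally on the transcript, the remaining elements of $H$ are thus uniformly distributed among the remaining sites. On the event above, $y\in H$ therefore has conditional probability at least $m/(2L)$.

Averaged over $H$, the sampler lands in a window with $y\in H$ with probability at least $\gamma m/(4L)$. For some $H$, its error is then at least
$$
\frac{\gamma m}{4L}-\frac{\gamma m}{100L}>\frac{\gamma m}{5L}\ge\delta ,
$$
a contradiction. More than $\gamma m/8=\Omega(\xi/\delta)$ draws are therefore needed in expectation. ∎

## Appendix A: Coherent-state norm estimation on many modes

The estimator of [1, Lemma 4.2 and Theorem 4.3; arXiv version] takes an upper bound $E$ on the expectation of $2\sum_i(a_i^\dagger a_i+I)$. It draws $L=\lceil E/(4\pi p_f\varepsilon^3)\rceil$ points $\beta$ uniformly from the ball of radius $R=\sqrt{E/\varepsilon}$ in $\mathbb C^n$, and averages $R^2|\langle\beta,\Psi\rangle|^2$. For $n$ modes, the volume of the ball calls for the prefactor $R^{2n}/n!$ in place of $R^2$. Correcting the prefactor does not repair the estimator.

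**Lemma A.1.** Let $\Psi$ be the $n$-mode vacuum, $\varepsilon\le1/4$ and $E\ge2n$. With either prefactor and any number $L$ of samples, the estimate of $\|\Psi\|^2=1$ is below $0.4$ with probability at least $1-L2^{-n}$.

*Proof.* Put $t=R^2/n\ge8$. A uniform point of the ball satisfies $|\beta|^2\le R^2/2$ with probability $2^{-n}$. If no sample does, then every value $|\langle\beta,\Psi\rangle|^2=e^{-|\beta|^2}$ is at most $e^{-R^2/2}$. Using $n!\ge(n/e)^n$,
$$
R^2e^{-R^2/2}\le8e^{-4}<0.4,\qquad\frac{R^{2n}}{n!}e^{-R^2/2}\le\big(t\,e^{1-t/2}\big)^n\le(8e^{-3})^n<0.4 . \qquad ∎
$$

For the vacuum one may take $E=2n$, so the prescribed $L$ is $O(n)$ at fixed $\varepsilon$ and $p_f$. The estimator then fails with probability tending to one as $n\to\infty$. The exact algorithm of [1] is unaffected.
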